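\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\PV}{\mathcal P(V)}
\newcommand{\T}{\mathcal T}
\newcommand{\G}{\mathcal G}

\begin{document}

\title[Primitive disks and a twice-marked annulus]{Primitive disk complexes and genus two Goeritz groups of lens spaces via a twice-marked annulus}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cho and Koda proved that the primitive disk complex of the genus two Heegaard splitting of $L(p,q)$, $1\le q\le p/2$, is connected exactly when $p\equiv\pm1\pmod q$. They also determined the structure of the complex and, in the connected case, a presentation of the Goeritz group. We give a short proof of all three statements. The neighbors of a primitive disk, the surgeries on it and its isotropy subgroup are read from a single annulus with two marked points. Disconnectedness is read from a copy of the Farey tessellation in the disk complex.
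\end{abstract}

\maketitle

\section{Introduction}

A {\it Heegaard splitting} presents a closed orientable $3$-manifold as two handlebodies glued along their boundaries. Its {\it Goeritz group} consists of the orientation-preserving homeomorphisms that carry each handlebody to itself, up to isotopy through such maps. For a stabilized splitting, this group acts on the {\it primitive disk complex}, which records the disks in one handlebody whose boundaries cross some disk of the other exactly once.

For the genus-$2$ splitting of the $3$-sphere, generators of the group were found by Goeritz \cite{Goe} and Scharlemann \cite{Sc}, and a presentation by Akbas \cite{Ak} and Cho \cite{C08}. Cho's method, surgery on primitive disks, was applied to $L(p,1)$ in \cite{C13}. Cho and Koda \cite{CK16} then found all lens spaces whose complex is connected, described the complex of every lens space, and presented the Goeritz groups in the connected case. Their sequel \cite{CK19} builds on these results to present the groups of the other lens spaces.

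The goal of this work is a simpler proof of the main results of \cite{CK16}. Its Theorems 4.2, 4.5 and 5.7 are Theorems \ref{thm:contractible}, \ref{thm:structure} and \ref{thm:presentations} below. The case $q=1$, for which \cite{CK16} refers to \cite{C13}, is included. Our basic object is an annulus with two marked points attached to each primitive disk $E$. There are three simplifications.
\begin{itemize}
\item An outermost arc of any other primitive disk can only run straight across this annulus (Lemma \ref{lem:straight}). This locates the disks from surgery in one step. It replaces the surgery lemmas for semiprimitive disks, the inductive construction of shells, and the minimization over dual disks in \cite{CK16}.
\item For disconnectedness, we regard a handlebody as a thickened one-holed torus. Its product disks form a Farey tessellation and have boundary words $x_0^ax_1^b$. This replaces the recursive construction of disks along a continued fraction.
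\item The isotropy subgroup of $E$ is the mapping class group of the marked annulus, and the orbit of $E$ is determined by a self-linking number. The presentations for all $p\ge4$ then come from one count of orbits.
\end{itemize}

Several ingredients are taken from earlier work. The overall plan, surgery followed by Bass--Serre theory, is that of \cite{C08,C13,CK16}. Our disks $E_0,\dots,E_p$ form what \cite{CK16} calls a shell. The obstructions in Lemma \ref{lem:obstruction}, and the idea of inducting by band sums, come from \cite[Lemma 3.3]{CK16} and \cite[Section 2.1]{CK19}. The two cases ending the proof of Theorem \ref{thm:surgery} follow \cite[Theorem 3.11]{CK16}. Product disks are familiar as the middle tunnels of torus knots \cite{CM2}, and arcs were used to study Haken spheres in \cite{CKS}. We prove everything we need about primitive disks in lens spaces. Besides textbook material and the uniqueness theorem recalled below, we quote only Theorem \ref{thm:tree} and Lemmas \ref{lem:OZ} and \ref{lem:Gordon}.

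\smallskip

Throughout, $L=L(p,q)$ with $1\le q\le p/2$, and $q'$ is the integer with $1\le q'\le p/2$ and $qq'\equiv\pm1\pmod p$. Recall that $L(p,r)$ is homeomorphic to $L$ only if $r\equiv\pm q^{\pm1}\pmod p$; see \cite{Ro}. If $q\ge2$ and $p\equiv\pm1\pmod q$, then $p=qn\pm1$ for some $n\le p/2$, and so
\begin{equation}\label{eq:qq}
p=qq'\pm1.
\end{equation}
By Bonahon and Otal \cite{BO}, the genus-$2$ Heegaard splitting $(V,W;\Sigma)$ of $L$ is unique up to isotopy, and its two handlebodies are isotopic. In particular it is stabilized. Disks are properly embedded and are identified with their isotopy classes. Unless we say otherwise, curves on $\Sigma$ are placed pairwise in minimal position, so that no two of them form a bigon.

\section{Primitive disk complexes}

The {\it non-separating disk complex} $\D(V)$ has the non-separating disks in $V$ as vertices and the sets of pairwise disjoint ones as simplices. It is $2$-dimensional.

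\begin{theorem}[McCullough \cite{Mc}; see {\cite[Section 4]{CM1}}]\label{thm:tree}
In the barycentric subdivision of $\D(V)$, the barycenters of the edges and $2$-simplices span a tree $\T$. For each vertex $D$, the barycenters of those containing $D$ span a subtree $\T_D$.
\end{theorem}

A disk $E$ in $V$ is {\it primitive} if $\partial E$ crosses the boundary of some disk in $W$ exactly once. The latter is called a {\it dual disk} of $E$. The primitive disks span a full subcomplex $\PV$ of $\D(V)$, the {\it primitive disk complex}.

\begin{lemma}\label{lem:nerve}
Each component of $\PV$ is contractible. Let $e$ be an edge of $\D(V)$ with no primitive vertex, and let $D$ and $E$ be primitive. If the barycenter of $e$ separates $\T_D$ from $\T_E$, then $D$ and $E$ lie in different components of $\PV$.
\end{lemma}

\begin{proof}
The complex $\PV$ is the nerve of the family of subtrees $\T_D$ with $D$ primitive. By the nerve theorem it is homotopy equivalent to their union, which is a forest missing the barycenter of $e$.
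\end{proof}

Let $X$ be a non-separating disk in $H=V$ or $W$. We write $H_X$ for the solid torus obtained by cutting $H$ along $X$, and we shrink the two copies of $X$ to marked points $X^\pm$ of $\partial H_X$. A simple closed curve $l\subset\Sigma$ that meets $\partial X$ becomes a union of arcs in $\partial H_X$. An arc whose two ends are the same marked point is a {\it loop} of $l$.

\begin{lemma}\label{lem:loops}
The loops of $l$ are essential and mutually isotopic in the torus $\partial H_X$. If $X'\ne X$ is a non-separating disk in $H$, then either $\partial X'$ is itself a meridian of $H_X$, or some loop of $\partial X'$ is.
\end{lemma}

\begin{proof}
Equally many ends of arcs lie at $X^+$ and at $X^-$, so the two points carry equally many loops. Suppose that a loop at $X^+$, say, bounds a disk in $\partial H_X$. As there are no bigons, this disk contains $X^-$. But then a loop at $X^-$ bounds a smaller disk, which gives a bigon. Hence all loops are essential. They are isotopic because every loop at $X^+$ is disjoint from every loop at $X^-$.

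If $X'$ meets $X$, an outermost subdisk of $X'$ is a disk in $H_X$ bounded by a loop. If not, then $\partial X'$ is essential in $\partial H_X$, since otherwise it would be separating in $\Sigma$ or parallel to $\partial X$.
\end{proof}

\section{Primitive disks}

\subsection{Primitive words}

An element of a free group is {\it primitive} if it belongs to a basis. We index the letters of a cyclic word of length $N$ by $\Z/N$, and we allow subwords to wrap around.

\begin{lemma}[Osborne--Zieschang \cite{OZ}]\label{lem:OZ}
Up to conjugation and inversion of generators, the primitive elements of $\langle y,z\rangle$ are $y$, $z$ and the following positive words. For $0<j<N$ and $dj\equiv1\pmod N$, take the word of length $N$ with $z$ in the positions $0,d,\dots,(j-1)d$ and $y$ elsewhere.
\end{lemma}

In such a word, position $i$ carries $z$ exactly when $\lfloor ij/N\rfloor-\lfloor(i-1)j/N\rfloor=1$. So the numbers of $z$'s in two subwords of equal length differ by at most one. Consequently
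\begin{itemize}
\item[$(*)$] a cyclically reduced primitive word contains neither a letter together with its inverse, nor $zy^nz$ together with $y^{n+2}$ for any $n\ge0$.
\end{itemize}

\begin{lemma}[Gordon \cite{Gor}]\label{lem:Gordon}
A non-separating disk in $V$ is primitive if and only if its boundary is a primitive element of $\pi_1(W)$.
\end{lemma}

Two disjoint, non-isotopic, non-separating disks $Y$ and $Z$ in $W$ cut it into a ball, and are called a {\it meridian system}. Once they are oriented, the crossings of an oriented curve with $\partial Y$ and $\partial Z$ spell a cyclic word in a basis $y,z$ of $\pi_1(W)$. This word need not be reduced, but $(*)$ still has the following consequences.

\begin{lemma}\label{lem:obstruction}
Let $D$ be a primitive disk in $V$.
\begin{enumerate}
\item For any non-separating disk $X$ in $W$, every loop of $\partial D$ in $\partial W_X$ is a meridian.
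\item For any meridian system $\{Y,Z\}$ of $W$ and any $n\ge0$, the word of $\partial D$ does not contain both $zy^nz$ and $y^{n+2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise all loops are nontrivial in $\pi_1(W_X)\cong\Z$, by Lemma \ref{lem:loops}. The expression of $\partial D$ in $\pi_1(W)=\pi_1(W_X)*\langle x\rangle$ given by its crossings with $\partial X$ is then cyclically reduced. It contains both $x$ and $x^{-1}$, contrary to $(*)$.

(2) Take a counterexample with $n$ least. Cut $\Sigma$ into a sphere with holes $Y^\pm,Z^\pm$, named so that a positive crossing enters the minus hole and leaves the plus hole. By $(*)$ the word is not cyclically reduced, so some arc of $\partial D$ returns to the hole $h$ from which it starts. Such an arc cuts off a region containing exactly one other hole $h'$, and all arcs from $h'$ end on $h$. Thus $h$ carries more endpoints than $h'$, and the two holes come from different disks. The subword $yy$ gives an arc from $Y^+$ to $Y^-$, so $h'$ comes from $Z$ and $h$ from $Y$. In particular $zz$ does not occur, and $n\ge1$.

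By symmetry we may assume $h=Y^-$. The subword $yz$ gives an arc from $Y^+$ to $Z^-$, so every returning arc at $Y^-$ cuts off $Z^+$, and the regions cut off are nested. A circle closely surrounding $Y^-$ and the largest region separates $Y^-,Z^+$ from $Y^+,Z^-$. It bounds a disk $Y^*$ that forms a meridian system with $Z$. Each arc of $\partial D$ crosses $\partial Y^*$ at most once. Hence $\partial D$ meets $\partial Y^*$ minimally, since a bigon would contain a bigon of $\partial D$ with $\partial Y\cup\partial Z$. The arcs for $zy$ and $yz$ miss $\partial Y^*$, and those for $yy$ cross it in a fixed direction. So the word of $\partial D$ for $\{Y^*,Z\}$ contains $zy^{n-1}z$ and $y^{n+1}$, contradicting the choice of $n$.
\end{proof}

\subsection{The annulus of a primitive disk}

For the rest of this section we fix a primitive disk $E$ in $V$.

\begin{lemma}\label{lem:F}
There is exactly one non-separating disk $F=F_E$ in $W$ disjoint from $\partial E$. It is disjoint from every dual disk of $E$, and $\partial E$ is a longitude of $W_F$.
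\end{lemma}

\begin{proof}
Let $E'$ be any dual disk. The frontier of a regular neighborhood of $E'\cup\partial E$ in $W$ is a disk that splits $W$ into two solid tori. One of them has longitude $\partial E$. Let $F$ be a meridian disk of the other. By Lemma \ref{lem:loops}, a second non-separating disk missing $\partial E$ would give a meridian of $W_F$ disjoint from the longitude $\partial E$. So $F$ is unique, and in particular does not depend on $E'$.
\end{proof}

It follows that $L$ is obtained from $V_E$ by attaching a $2$-handle along $\partial F$ and then a ball. Fix an orientation of $L$. For a positively oriented meridian-longitude basis $\mu,\lambda$ of $\partial V_E$, write $[\partial F]=\pm(p\lambda+r_E\mu)$. The unit $r_E$ of $\Z/p$ does not depend on the basis. Define integers $s=s_E$ and $k=k_E$ between $1$ and $p/2$ by
\[ s\equiv\pm r_E,\qquad sk\equiv\pm1\pmod p. \]
Since $L$ is homeomorphic to $L(p,s)$, the pair $(s,k)$ is $(q,q')$ or $(q',q)$.

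Let $P$ and $Q$ be the marked points of $\partial V_E$. Cutting this torus along $\partial F$ gives an annulus $A$ containing $P$ and $Q$. An arc in $A$ from $P$ to $Q$ closes up to a circle in $\Sigma$ that misses $\partial F$ and crosses $\partial E$ once. This circle is determined up to twisting along $\partial E$, and exactly one choice is a meridian of $W_F$. By Lemma \ref{lem:F}, therefore, {\it the dual disks of $E$ correspond bijectively to the isotopy classes of arcs in $A$ from $P$ to $Q$.}

An arc in $A$ is {\it spanning} if it joins the two boundary circles. The following is the key observation.

\begin{lemma}\label{lem:straight}
Let $D\ne E$ be a primitive disk. Let $m$ be a meridian of $V_E$ that is either $\partial D$ or a loop of $\partial D$. Then $m$ meets $A$ in $p$ spanning arcs.
\end{lemma}

\begin{proof}
We may assume that $m$ misses $Q$. The arcs of $m$ have equally many ends on the two boundary circles of $A$. So if some arc is not spanning, then each boundary circle has an arc returning to it. These two arcs cut off disjoint closed disks from $A$. Each disk contains a marked point, as $\partial D$ and $\partial F$ form no bigon. Hence one of them misses $P$ and has $Q$ in its interior. Its frontier is a loop of $\partial D$ in $\partial W_F$ parallel to the longitude $\partial E$, contrary to Lemma \ref{lem:obstruction}(1). Thus all arcs are spanning, and their number is the algebraic intersection number $p$.
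\end{proof}

\subsection{The neighbors of a primitive disk}

A {\it frame} is an ordered pair $(y,z)$ of arcs in $A$ from $P$ to $Q$ whose union is a core circle of $A$, taken up to isotopy. Every arc from $P$ to $Q$ lies in a frame, so there are infinitely many frames. The arcs $y$ and $z$ close up to disjoint meridians of $W_F$, so the corresponding dual disks $Y$ and $Z$ form a meridian system of $W$. We orient them so that crossing the circle $y\cup z$ in a fixed direction is positive.

For $0\le j\le p$, consider a meridian of $V_E$ that misses $P$ and $Q$ and crosses $y\cup z$ in exactly $p$ points, $j$ of them on $z$. Such a meridian exists and is unique up to isotopy in $\partial V_E-\{P,Q\}$. Indeed, once the points are chosen, it consists of $p$ arcs across the annulus $\partial V_E-(y\cup z)$, and these are determined by the homology class. We denote the disk that it bounds by $E_j=E_j(y,z)$. Note that $E_j(z,y)=E_{p-j}(y,z)$.

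Number the $p$ crossings by $\Z/p$ in their order along the meridian. Since $y\cup z$ is parallel to $\partial F$, it visits them in steps of $s$ when the meridian is suitably oriented. So the word of $\partial E_j$ is positive of length $p$, and its $z$'s occupy an arithmetic progression with $j$ terms and difference $s$.

\begin{lemma}\label{lem:link}
\begin{enumerate}
\item The disk $E_j$ is primitive if and only if $j$ lies in $J=\{1,k,p-k,p-1\}$.
\item Every neighbor of $E$ in $\PV$ is $E_j$ for some frame and some $j\in J$. Two neighbors are adjacent if and only if they are $E_j$ and $E_{j+1}$ for a common frame.
\item For $j\in J$, the only dual disks of $E$ that meet $\partial E_j$ in fewer than $p$ points are $Y$ and $Z$, with $p-j$ and $j$ points respectively. In particular, $E_j$ determines its frame up to order.
\item For $j\in J$ and $D=E_j$, we have $r_D=j^2r_E$.
\end{enumerate}
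\end{lemma}

\begin{proof}
(1) We use Lemmas \ref{lem:OZ} and \ref{lem:Gordon}. The cases $j=0,1,p-1,p$ are clear, so let $2\le j\le p-2$. A translation by $\pm d$, where $1\le d\le p/2$, moves exactly $\min\{d,j,p-j\}$ elements of $\{1,\dots,j\}\subset\Z/p$ out of this set. Hence the set is a progression only for the differences $\pm1$. After multiplying by $s$, we see that the positions of the $z$'s form a progression only for the differences $\pm s$. So $E_j$ is primitive exactly when $sj\equiv\pm1\pmod p$.

(2) By Lemmas \ref{lem:loops} and \ref{lem:straight}, the boundary of a neighbor is a meridian consisting of $p$ spanning arcs. Draw a core circle through $P$ and $Q$ that crosses each of them once. This is the required frame. For two adjacent neighbors, do the same with all $2p$ arcs. The two meridians are not isotopic in $\Sigma$, so they separate $P$ from $Q$. Thus $z$ crosses them alternately, an odd number of times in all, and their indices differ by one. Conversely, $\partial E_j$ and $\partial E_{j+1}$ are the two push-offs of a meridian through $P$, and so are disjoint.

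(3) The numbers for $Y$ and $Z$ are algebraic intersection numbers, hence minimal. The arc of any dual disk with fewer than $p$ crossings misses one of the spanning arcs of $\partial E_j$. One of $y$ and $z$ misses the same spanning arc. Cutting $A$ along it leaves a disk, in which all arcs from $P$ to $Q$ are isotopic.

(4) The cores $K_D$ of $V_D$ and $K_E$ of $V_E$ form the basis of $H_1(V)$ dual to the disks $E$ and $D$. Hence $[\partial Z]=\pm[K_D]\pm j[K_E]$ in $H_1(V)$, and $[K_D]=\pm j[K_E]$ in $H_1(L)$. Computed with the disk $F$, the self-linking number of $[K_E]$ is $r_E/p\in\mathbb Q/\Z$, up to a universal sign. The same holds for $D$, and the linking form is bilinear.
\end{proof}

\subsection{Surgery on a primitive disk}

\begin{theorem}\label{thm:surgery}
Suppose that $p\equiv\pm1\pmod q$, and let $D$ be a primitive disk that intersects $E$. Then some neighbor of $E$ in $\PV$ meets $\partial D$ in fewer points than $E$ does.
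\end{theorem}

\begin{proof}
By Lemma \ref{lem:loops}, some loop $m$ of $\partial D$, say at $P$, is a meridian of $V_E$. By Lemma \ref{lem:straight}, there is a frame $(y,z)$ whose circle crosses each arc of $m$ in $A$ once. Of the $p-1$ crossings other than $P$, let $j$ lie on $z$. We order the frame so that $j\le p-1-j$. Pushing $m$ off $P$ to either side gives $\partial E_j$ and $\partial E_{j+1}$. In $\Sigma$, each of these circles is formed from $m$ and an arc of $\partial E$, so it meets $\partial D$ in fewer points than $\partial E$ does. It remains to show that $j$ or $j+1$ belongs to $\{1,k\}$.

Number the crossings along $m$ so that $P$ is $0$ and those on $z$ are $s,2s,\dots,js$ modulo $p$. The crossings $1,\dots,p-1$ spell a positive subword $u$ of the word of $\partial D$. This subword survives when we remove the bigons between $\partial Y\cup\partial Z$ and $\partial D$. Indeed, such a bigon misses $\partial F$, since $\partial F$ is disjoint from $\partial Y\cup\partial Z$ and forms no bigon with $\partial D$. So its two corners lie on one component of $\partial D-\partial F$, whereas each letter of $u$ is alone on its component.

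Suppose that $j>k$. The positions $s$ and $(k+1)s\equiv s\pm1$ carry $z$. As $p-1-j>k$, their negatives carry $y$. So $u$ contains $zz$ and $yy$, contrary to Lemma \ref{lem:obstruction}(2).

Suppose that $2\le j\le k-2$. Then $s\ge2$, and $p=sk\pm1$ by \eqref{eq:qq}. The sign is plus if $s=2$, because $k\le p/2$. Therefore
\[ u=(y^{s-1}z)^j\,y^{p-1-js},\qquad p-1-js\ge 2s-1\pm1\ge s+1. \]
So $u$ contains $zy^{s-1}z$ and $y^{s+1}$, again contrary to Lemma \ref{lem:obstruction}(2).

Hence $j\in\{0,1,k-1,k\}$, as required.
\end{proof}

\section{The structure of the complexes}

\subsection{Contractibility}

\begin{theorem}\label{thm:contractible}
If $p\equiv\pm1\pmod q$, then $\PV$ is contractible. Otherwise $\PV$ has infinitely many components.
\end{theorem}

\begin{proof}
In the first case, Theorem \ref{thm:surgery} and induction on $|\partial D\cap\partial E|$ show that $\PV$ is connected. By Lemma \ref{lem:nerve} it is contractible.

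In the second case, write $p=nq+t$ with $2\le t\le q-2$, and note that $n\ge2$. Decompose $L$ as $H_0\cup(T\times[0,1])\cup H_1$, where $T$ is a torus and $H_0$, $H_1$ are solid tori whose meridians have slopes $1/0$ and $q/p$. Let $B$ be a disk in $T$. By the uniqueness of the splitting we may take
\[ V=(T-\operatorname{int}B)\times[0,1],\qquad W=H_0\cup(B\times[0,1])\cup H_1. \]
Let $D_{a/b}\subset V$ be the product of $[0,1]$ with the essential arc of slope $a/b$ in $T-\operatorname{int}B$. These disks are non-separating, and are distinguished by their homology classes. Farey neighbors give disjoint disks. Thus the Farey tessellation embeds in $\D(V)$, and its dual tree embeds in $\T$.

If $x_i$ generates $\pi_1(H_i)$, then $\partial D_{a/b}$ represents
\[ x_0^{\pm b}\,x_1^{\pm(ap-bq)}\in\pi_1(W)=\langle x_0,x_1\rangle. \]
This element is primitive if one exponent is $\pm1$. By $(*)$ it is not primitive if both exponents have absolute value at least $2$. Hence $E=D_{0/1}$ is primitive, while the edge $e=\{D_{1/n},D_{1/(n+1)}\}$, with exponents $(n,t)$ and $(n+1,t-q)$, has no primitive vertex. The Farey neighbors of $q/p$ accumulate at $q/p$, so one of them, say $c$, lies strictly between $1/(n+1)$ and $1/n$. The disk $D=D_c$ is primitive. In the Farey tessellation $e$ separates $0/1$ from $c$, so its barycenter separates $\T_E$ from $\T_D$. By Lemma \ref{lem:nerve}, $\PV$ is disconnected.

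To get infinitely many components, let $M$ be the meridian disk of $H_0$, which is dual to $E$. The boundary of a regular neighborhood of $\partial E\cup\partial M$ in $\Sigma$ bounds disks in both $V$ and $W$. So the Dehn twist $\tau$ along it acts on $\D(V)$, preserving $\PV$ and $E$. The circle $\partial D_{1/n}$ is disjoint from $\partial E$, is not parallel to it, and meets $\partial M$ essentially. It therefore meets the twisting curve essentially, and the edges $\tau^i(e)$ are all distinct. Each spans a $2$-simplex with $E$, so their barycenters are distinct vertices of $\T$ adjacent to $\T_E$. The tree of $\tau^i(D)$ lies beyond the barycenter of $\tau^i(e)$. By Lemma \ref{lem:nerve}, the disks $\tau^i(D)$ lie in different components.
\end{proof}

\subsection{Edges and $2$-simplices}

As in \cite{CK16}, the {\it type} of an edge of $\PV$ is the number of common dual disks of its two vertices. By Lemma \ref{lem:link}(3), the edge $\{E,E_j\}$ has type $2$ if $p=2$. If $p\ge3$, it has type $1$ for $j\in\{1,p-1\}$ and type $0$ otherwise. Since $k\equiv\pm r_E^{-1}$, Lemma \ref{lem:link}(4) gives, for every edge $\{E,D\}$,
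\begin{equation}\label{eq:r}
r_D=r_E^{-1}\ \text{ if the type is $0$},\qquad r_D=r_E\ \text{ otherwise}.
\end{equation}

\begin{theorem}\label{thm:structure}
If $p=2$, all edges of $\PV$ have type $2$, and the two common dual disks of an edge are disjoint. If $p\ge3$ and $q=1$, all edges have type $1$. If $q>1$, the edges have types $0$ and $1$. In each case, every vertex lies on infinitely many edges of each listed type. Moreover:
\begin{enumerate}
\item If $q\ne2$ and $p\ne2q+1$, then $\PV$ is a tree when $p\equiv\pm1\pmod q$, and a union of infinitely many disjoint isomorphic trees otherwise.
\item If $q=2$ or $p=2q+1$, then $\PV$ is a contractible $2$-complex, and every vertex lies in infinitely many $2$-simplices.
\begin{enumerate}
\item For $p=3$, each edge lies in exactly one $2$-simplex. The common dual disks of the three edges of a $2$-simplex are distinct and pairwise disjoint.
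\item For $p\ge5$, each $2$-simplex has exactly one edge of type $1$. An edge of type $0$ lies in exactly two $2$-simplices if $p=5$, and in exactly one if $p\ge7$. An edge of type $1$ at $E$ lies in exactly one $2$-simplex if $k_E=2$, which always holds for $p=5$, and in none otherwise.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
Make $J=\{1,k,p-k,p-1\}$ a graph by joining consecutive integers. By Lemma \ref{lem:link}, the link of $E$ in $\PV$ is a disjoint union of copies of $J$, one for each unordered frame. This proves the statements on types. The graph $J$ has an edge exactly when $k=2$ or $p=2k+1$, which is equivalent to $q=2$ or $p=2q+1$. Now (1) follows from Lemma \ref{lem:nerve} and Theorem \ref{thm:contractible}, since all vertices have countably infinite valency.

In case (2) we have $p\equiv\pm1\pmod q$, so $\PV$ is contractible. The edges of $J$ are as follows.
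\[
\begin{array}{ll}
\{1,2\} & \text{if } p=3,\\
\{1,2\},\ \{2,3\},\ \{3,4\} & \text{if } p=5,\\
\{1,2\},\ \{p-2,p-1\} & \text{if } p\ge7 \text{ and } k=2,\\
\{k,k+1\} & \text{if } p=2k+1\ge7.
\end{array}
\]
This gives the number of $2$-simplices on each edge. For $p=3$, the two edges of a $2$-simplex at any of its vertices have the disks $Y$ and $Z$ of one frame as their common dual disks. This proves (a). For $p\ge5$, the vertices $1$ and $p-1$ of $J$ are not adjacent, so a $2$-simplex has at most one edge of type $1$. If it had none, then \eqref{eq:r} applied around it would give $r_E^2=1$. As $r_E=\pm2^{\pm1}$, this would force $p=3$.
\end{proof}

\section{The genus-$2$ Goeritz groups}

\subsection{Orbits and isotropy subgroups}

We identify the Goeritz group $\G$ with the group of orientation-preserving mapping classes of $\Sigma$ that extend over both $V$ and $W$. The hyperelliptic involution $\alpha$ preserves every simple closed curve of $\Sigma$ up to isotopy, and exchanges the two sides of each non-separating one. So it lies in $\G$ and acts trivially on $\PV$. It is central, and it acts on homology as $-1$.

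\begin{lemma}\label{lem:extend}
Let $E$ and $D$ be primitive disks with $r_E=r_D$. Let $h$ be an orientation-preserving mapping class of $\Sigma$ taking $\partial E$ to $\partial D$ and $\partial F_E$ to $\partial F_D$. Then exactly one composition of $h$ with powers of the Dehn twists along $\partial D$ and $\partial F_D$ belongs to $\G$.
\end{lemma}

\begin{proof}
The class $h$ extends over $V$ exactly when the induced map $\partial V_E\to\partial V_D$ takes meridian to meridian. Since $r_E=r_D$, some orientation-preserving homeomorphism $V_E\to V_D$ takes $\partial F_E$ to $\partial F_D$. On the homology of the boundary tori it differs from $h$, up to sign, by a power of the twist along $\partial F_D$. As $\partial F_D$ is not a meridian of $V_D$, exactly one power of this twist makes $h$ extend over $V$.

The same argument applies to the solid tori $W_{F_E}$ and $W_{F_D}$ with their longitudes $\partial E$ and $\partial D$. So exactly one power of the twist along $\partial D$ makes $h$ extend over $W$. Neither twist affects the torus used for the other.
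\end{proof}

\begin{lemma}\label{lem:vertex}
The isotropy subgroup of a primitive disk $E$ is
\[ \G_E=\langle\alpha\mid\alpha^2\rangle\oplus\langle\beta,\gamma\mid\gamma^2\rangle. \]
The second summand is the subgroup preserving each side of $\partial F$, and it acts simply transitively on the frames. We may take $\gamma$ to exchange the two arcs of any given frame.
\end{lemma}

\begin{proof}
Regard $\Sigma-(\partial E\cup\partial F)$ as a sphere with punctures $P,Q,F^+,F^-$. The mapping classes of $\Sigma$ preserving each of $\partial E$ and $\partial F$ map onto the mapping classes of this sphere preserving $\{P,Q\}$. The kernel is generated by the twists along $\partial E$ and $\partial F$ \cite[Section 3.6]{FM}. By Lemmas \ref{lem:F} and \ref{lem:extend}, this map restricts to an isomorphism on $\G_E$. Since $\alpha$ exchanges $F^+$ and $F^-$, we get $\G_E=\langle\alpha\rangle\oplus\mathcal H$, where $\mathcal H$ consists of the mapping classes of the sphere fixing both $F^+$ and $F^-$.

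The mapping class group of a four-punctured sphere is $(\Z/2)^2\rtimes\mathrm{PSL}_2(\Z)$, acting affinely on the set $(\Z/2)^2$ of punctures \cite[Section 2.2]{FM}. So $\mathcal H$ is the subgroup $\Gamma_0(2)/\{\pm1\}$ of matrices with even lower left entry, which is the free product $\Z*\Z/2$.

A frame cuts the sphere into two bigons, one punctured at $F^+$ and the other at $F^-$. By the Alexander trick, exactly one element of $\mathcal H$ takes a given frame to another. The element taking $(y,z)$ to $(z,y)$ is thus an involution. All involutions of $\Z*\Z/2$ are conjugate, so it can serve as $\gamma$.
\end{proof}

\begin{lemma}\label{lem:orbits}
Two vertices of $\PV$ lie in one $\G$-orbit if and only if they have the same $r$. Two directed edges lie in one orbit if and only if they have the same type and their initial vertices have the same $r$. The isotropy subgroup of a directed edge is $\langle\alpha\rangle$ if $p\ge3$, and is $\langle\alpha,\gamma\rangle\cong(\Z/2)^2$ if $p=2$.
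\end{lemma}

\begin{proof}
Clearly $\G$ preserves $r$ and types. The union $\partial E\cup\partial F_E$ does not separate $\Sigma$, so a map $h$ as in Lemma \ref{lem:extend} always exists. This proves the first claim. After reordering its frame, a directed edge starting at $E$ ends at $E_j(y,z)$ with $j\in\{1,k\}$, and its type determines $j$. So the second claim follows from Lemma \ref{lem:vertex}.

By Lemma \ref{lem:link}(3), an element fixing this directed edge preserves the frame up to order. It therefore lies in $\langle\alpha,\gamma\rangle$, where $\gamma$ exchanges $y$ and $z$. Finally, $\gamma(E_j)=E_{p-j}$ equals $E_j$ only if $p=2j$. As $j$ is prime to $p$, this means $p=2$.
\end{proof}

\begin{lemma}\label{lem:split}
If $p\ge3$, then $\G\cong\langle\alpha\rangle\oplus\overline\G$, where $\overline\G=\G/\langle\alpha\rangle$.
\end{lemma}

\begin{proof}
An element of $\G$ preserves the linking form, so it acts on $H_1(L)=\Z/p$ by a unit of square $1$. These units form a vector space over $\Z/2$, in which the image $-1$ of $\alpha$ is nontrivial. Hence $\G$ retracts onto its central subgroup $\langle\alpha\rangle$.
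\end{proof}

\subsection{Presentations}

We use Bass--Serre theory in the following form \cite[Section I.4]{Se}. Suppose that a group acts on a tree without inversions and that the quotient is a tree. Then the quotient lifts to a subtree, and the group is the free product of the isotropy subgroups of its vertices, amalgamated along those of its edges.

\begin{theorem}\label{thm:presentations}
Let $1\le q\le p/2$ and $p\equiv\pm1\pmod q$. The genus-$2$ Goeritz group of $L(p,q)$ is
\begin{enumerate}
\item $\langle\beta,\rho,\gamma\mid\rho^4,\gamma^2,(\gamma\rho)^2,\rho^2\beta\rho^2\beta^{-1}\rangle$ if $p=2$;
\item $\langle\alpha\mid\alpha^2\rangle\oplus\langle\beta,\delta,\gamma\mid\delta^3,\gamma^2,(\gamma\delta)^2\rangle$ if $p=3$;
\item $\langle\alpha\mid\alpha^2\rangle\oplus\langle\beta_1,\gamma_1,\dots,\beta_a,\gamma_a,\sigma_1,\dots,\sigma_b\mid\gamma_1^2,\dots,\gamma_a^2,\sigma_1^2,\dots,\sigma_b^2\rangle$ if $p\ge4$, where
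\[
(a,b)=\begin{cases}
(1,1)&\text{if } q=1,\\
(1,2)&\text{if } q>1 \text{ and } q^2\equiv1\pmod p,\\
(2,0)&\text{if } (p,q)=(5,2),\\
(2,1)&\text{if } p\ge7, \text{ and } q=2 \text{ or } p=2q+1,\\
(2,2)&\text{otherwise.}
\end{cases}
\]
\end{enumerate}
\end{theorem}

\begin{proof}
If $q=1$, there are no edges of type $0$, so $r$ is constant by \eqref{eq:r} and connectivity. In that case $\G$ is transitive on directed edges, by Lemma \ref{lem:orbits}.

\smallskip

\noindent(1) The group acts on the barycentric subdivision of the tree $\PV$ with quotient a single edge. So $\G=\G_E*_{\langle\alpha,\gamma\rangle}\mathcal K$, where $\mathcal K$ is the isotropy subgroup of $\{E,E_1\}$ and has order $8$. The group $\mathcal K$ acts by signed permutations on the classes $[\partial E],[\partial E_1]\in H_1(\Sigma)$, with $\alpha$ acting as $-1$. The element $\gamma$ exchanges $P$ and $Q$, so it reverses $\partial E$. It preserves the orientation of $\partial F$, and hence that of $\partial E_1$. Some element of $\mathcal K$ exchanges $E$ and $E_1$. Thus $\mathcal K$ is the full group of signed permutations, namely $\langle\rho,\gamma\mid\rho^4,\gamma^2,(\gamma\rho)^2\rangle$ with $\rho^2=\alpha$. Lemma \ref{lem:vertex} now gives the presentation.

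\smallskip

\noindent(2) Each edge lies in exactly one $2$-simplex. So $\PV$ deformation retracts to the tree that joins the center of each $2$-simplex to its three vertices, and the quotient of this tree is a single edge. Since $\overline\G$ is simply transitive on the directed edges of $\PV$, the isotropy subgroup of $\{E,E_1,E_2\}$ is the symmetric group $S_3$, in which $\langle\gamma\rangle$ is the subgroup fixing $E$. Hence
\[ \overline\G=\langle\beta,\gamma\mid\gamma^2\rangle*_{\langle\gamma\rangle}\langle\delta,\gamma\mid\delta^3,\gamma^2,(\gamma\delta)^2\rangle, \]
and Lemma \ref{lem:split} applies.

\smallskip

\noindent(3) Collapse each $2$-simplex of $\PV$ from its edge of type $1$, which is a free edge by Theorem \ref{thm:structure}. This leaves a $\overline\G$-invariant tree. The edges removed are those of type $1$ whose vertices have $k=2$. Let $a$ be the number of orbits of vertices of this tree, and $b$ the number of orbits of edges that some element inverts. We count them by Lemma \ref{lem:orbits} and \eqref{eq:r}, noting that $r$ takes only the values $r_E^{\pm1}$ on the connected complex $\PV$.

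Suppose that $q^2\equiv1\pmod p$. Then $r$ is constant, so $a=1$, and the edges of each type form one inverted orbit. No edge was removed, since $k=2$ would force $p=3$. So $b=1$ if $q=1$, and $b=2$ if $q>1$.

Suppose that $q^2\not\equiv1\pmod p$. Then there are edges of type $0$, and $a=2$. One orbit of vertices has $k=q$ and the other has $k=q'$. The edges of type $0$ form a single orbit, which joins the two orbits of vertices. Each orbit of vertices carries one inverted orbit of edges of type $1$, unless its $k$ is $2$. So $b$ is the number of entries of $(q,q')$ different from $2$. Since $q'=2$ exactly when $p=2q+1$, this agrees with the stated values.

Now subdivide the inverted edges. The quotient becomes a point or a segment with $b$ further edges attached, and so is a tree. In $\overline\G$, the isotropy subgroup is trivial for every edge, is $\Z*\Z/2$ for an original vertex, and is $\Z/2$ for a new vertex. Thus $\overline\G$ is the free product of $a$ copies of $\Z*\Z/2$ and $b$ copies of $\Z/2$. Lemma \ref{lem:split} completes the proof.
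\end{proof}

\end{document}
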